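\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\HH{\mathcal{H}}
\def\WW{\mathcal{W}}
\def\la{\lambda}

\begin{document}

\begin{center}
{\Large\sc Maximally superintegrable perturbations of the\\[4pt]
$N$-dimensional isotropic oscillator\\[4pt] with $h_6$ symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For every $N\geq 3$, all maximally superintegrable perturbations of the $N$-dimensional isotropic oscillator are determined within the class of analytic natural Hamiltonians with $h_6$-coalgebra symmetry. No assumption is made on separability or on the form of the integrals. Exactly two families occur: an isochronous deformation along the symmetry axis, and a Kepler potential with an inverse-square barrier. For any other perturbation the closed orbits in the potential well have measure zero. The same alternative holds in the presence of Rosochatius terms. When the axial and transverse frequencies are arbitrary, all the isochronous systems of the class are also found.
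\end{abstract}

\section{Introduction}

The $N$-dimensional (ND) isotropic oscillator is maximally superintegrable: it has $(2N-1)$ independent integrals of the motion, counting the Hamiltonian, and all its orbits are closed. It is natural to ask which perturbations of its potential keep this property.

The available answers need strong hypotheses. Bertrand's theorem~\cite{Bertrand} and its curved version~\cite{BEHR} deal with central potentials. The classifications in~\cite{Makarov,Evans} and the recent extension of Bertrand's theorem in~\cite{GGK} require integrals that are quadratic in the momenta (see~\cite{MPW} for a review that includes higher orders). The results of~\cite{OP,GK} allow arbitrary integrals, but concern 2D systems that separate in polar coordinates. Normal forms have recently been used to treat a ten-parameter family of 2D quartic Hamiltonians~\cite{MR}.

Here we consider the natural Hamiltonians with $h_6$-coalgebra symmetry,
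\be
\HH=\frac12 B_+ +\mathcal V(A_-,B_-),\qquad
B_+=\sum_{i=1}^N p_i^2,\quad A_-=\sum_{i=1}^N\la_iq_i,\quad B_-=\sum_{i=1}^N q_i^2,
\label{class}
\ee
where $M=\sum\la_i^2\neq0$. Ballesteros and Blasco~\cite{BB} proved that the two families
\begin{align}
\mathcal V&=\delta_1B_-+\mathcal V_{-2}(A_-,B_-)+\mathcal J(B_-),\label{BB1}\\
\mathcal V&=\delta_1B_-+\mathcal F(MB_--A_-^2)+\mathcal G(A_-),\label{BB2}
\end{align}
with $\mathcal V_{-2}$ homogeneous of degree $-2$ in $q$, are completely integrable and have $(2N-4)$ integrals besides $\HH$. This is two short of the maximum. It was observed in~\cite{BBH} that the two missing integrals may exist for special Hamiltonians, and that the coalgebra symmetry cannot decide when they do. We decide this question for all analytic perturbations of the isotropic oscillator in the class (\ref{class}), whether or not they belong to (\ref{BB1}) or (\ref{BB2}).

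After the orthogonal transformation of~\cite{BB} we can write $q=(z,x)$, with $z=A_-/\sqrt M$ and $x\in\mathbb R^{N-1}$. The potential becomes a function $V(z,\rho^2)$, where $\rho=|x|$. We assume that it is real analytic and has a nondegenerate minimum on the axis $\rho=0$. By shifting $z$ and $V$ and rescaling time we get
\be
\HH=\frac12|p|^2+V,\qquad
V=\frac12\rho^2+\frac12\nu^2z^2+\frac\alpha2\,z\rho^2+\frac\beta3\,z^3+O(4),\qquad \nu>0,
\label{V}
\ee
where $O(k)$ denotes terms of degree at least $k$. The perturbations of the isotropic oscillator are those with $\nu=1$. The \emph{well} $\WW$ is the component of $\{\HH<E_0\}$ that contains the origin of phase space. Here $E_0>0$ is any value such that $\WW$ contains no other equilibrium and $\WW\cap\{\HH\leq E\}$ is compact for $E<E_0$. Our main result is the following.

\medskip
\noindent{\it Let $N\geq3$ and $\nu=1$. Then these conditions are equivalent:
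\begin{itemize}
\item[(a)] $\HH$ has $(2N-1)$ functionally independent analytic integrals on $\WW$.
\item[(b)] On some invariant open subset of $\WW$ there are $(2N-1)$ integrals of class $C^1$ whose differentials are independent at one point.
\item[(c)] The closed orbits fill a subset of $\WW$ of positive measure.
\item[(d)] All the orbits in $\WW$ are closed.
\item[(e)] Near the origin, either
\be
V=\frac12\rho^2+\frac12\nu^2X(z)^2,\qquad z=X+\psi(X),
\label{iso}
\ee
where $\psi$ is an arbitrary even analytic function with $\psi(0)=0$, or
\be
V=\frac1{\mu^2}\left(\frac12+\frac1{2(1+\mu z)^2}-\frac1{\sqrt{(1+\mu z)^2+\mu^2\rho^2}}\right),\qquad\mu\neq0 .
\label{kep}
\ee
\end{itemize}}

The potential (\ref{iso}) belongs to the family (\ref{BB2}). The potential (\ref{kep}) belongs to (\ref{BB1}), with centre at $z=-1/\mu$. Hence the two families of~\cite{BB} contain every maximally superintegrable perturbation in the class. We stress that the superintegrability of (\ref{iso}) and (\ref{kep}) is not new. The first is built from the classical 1D isochronous potentials~\cite{Urabe} (see~\cite{Treschev} for a recent account), and the second is a generalized Kepler system~\cite{Makarov,Evans}. What is new is that no other potential works, however complicated its integrals may be.

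In Section 2 we prove that (a)--(d) are equivalent for every $\nu$, and we turn them into conditions on the Birkhoff normal form. Section 3 treats the case $\alpha=0$. The argument works for every $\nu$ and gives a second result.

\medskip
\noindent{\it Let $N\geq3$ and $\nu>0$. All the orbits in $\WW$ have a common period if and only if $\nu$ is rational and $V$ has the form (\ref{iso}). If $\alpha=0$, this is also equivalent to each of (a)--(d).}
\medskip

\noindent In Section 4 we show that $\nu=1$ and $\alpha\neq0$ lead to (\ref{kep}), which completes the proof of the main result. The Rosochatius terms introduced in~\cite{BB} are then included.

\section{Closed orbits and integrals of the motion}

Let $g^t$ be the flow of $\HH$ and let $w=(q,p)$. By Morse theory the energy levels $\Sigma_E\subset\WW$, with $0<E<E_0$, are spheres. We shall prove that (a)--(d) are all equivalent to the existence of a positive analytic function $T$ on $[0,E_0)$ such that
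\be
g^{T(\HH(w))}(w)=w\qquad\text{for all } w\in\WW .
\label{per}
\ee
Clearly (a) implies (b), and (d) implies (c).

Assume (b). Take a small flow box in which the integrals are coordinates on the transversal section. By Poincar\'e recurrence, almost every point of the box returns to it at arbitrarily large times. Since the integrals are conserved, it returns to its own arc of orbit, and so it is periodic. This proves (c).

Now assume (c). Let $g^{t_0}(w_0)=w_0$ with $w_0\neq0$ and $t_0>0$, and let $X_\HH$ be the Hamiltonian vector field. By the implicit function theorem, the solutions of
$$
\bigl(g^t(w)-w\bigr)\cdot X_\HH(w_0)=0
$$
near $(w_0,t_0)$ form the graph of an analytic function $t=\tau(w)$ over a ball. Countably many such graphs cover all the pairs formed by a nonzero periodic point and one of its periods. For one of them the analytic map $g^{\tau(w)}(w)-w$ vanishes on a set of positive measure, and therefore on the whole ball.

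The action $S=\int_0^\tau|p|^2dt$ of a family of periodic orbits satisfies $dS=\tau\,d\HH$~\cite{Gordon}. Thus, on a smaller open set, $\tau=T(\HH)$ and $S=S(\HH)$ with $S'=T$. Since $\Sigma_E$ is connected and analytic, the identities
$$
g^{T(E)}=\mathrm{id},\qquad \int_0^{T(E)}|p|^2\circ g^t\,dt=S(E)
$$
hold on all of $\Sigma_E$, for $E$ in some interval.

Let $\Omega(E)$ be the volume enclosed by $\Sigma_E$. The invariant Liouville measure of $\Sigma_E$ has total mass $\Omega'(E)$. The integral of $|p|^2$ with respect to it is $N\Omega(E)$, by the divergence theorem applied to the field $p\cdot\partial/\partial p$. Integrating the second identity over $\Sigma_E$ we obtain $NS'\Omega=S\Omega'$, so that
\be
S=C\,\Omega^{1/N},\qquad T=C\,\bigl(\Omega^{1/N}\bigr)',\qquad C>0 .
\label{vol}
\ee
This is the analogue of Weinstein's relation between volume and length for periodic geodesic flows~\cite{Weinstein}. The function $\Omega$ is analytic on $(0,E_0)$, with $\Omega'>0$. By the analytic Morse lemma, $\Omega(E)/E^N$ is analytic and positive at $E=0$. Hence (\ref{vol}) extends $T$ to a positive analytic function on $[0,E_0)$. The identity (\ref{per}) holds on an open set, and by analyticity it holds on $\WW$.

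Finally, assume (\ref{per}), which gives (d) at once. By linearizing at the origin we see that $T_0=T(0)$ is a period of the flow of
$$
H_0=\frac12\left(|p|^2+\rho^2+\nu^2z^2\right).
$$
Therefore \emph{$\nu$ is rational}, and $H_0$ has $(2N-1)$ independent homogeneous polynomial integrals $F_i$~\cite{JH}. The functions $\int_0^1F_i\circ g^{sT(\HH)}\,ds$ are analytic integrals of $\HH$ on $\WW$. Their terms of lowest degree are the $F_i$, so they are independent. This proves (a).

\subsection{Conditions on the normal form}

From here until Section 4.1 we assume (\ref{per}), except when proving that a given potential satisfies it. Put $\sigma(E)=T_0^{-1}\int_0^ET$, and let
$$
h(t)=t+h_2t^2+h_3t^3+\cdots
$$
be the inverse function of $\sigma$. The flow of $\sigma(\HH)$ is $T_0$-periodic, and $h(t)=t$ if $T$ is constant. All the canonical transformations below are formal and tangent to the identity.

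\emph{Every Birkhoff normal form of $\HH$ coincides with $h(H_0)$, up to the degree to which it is normalized.} Indeed, let $\HH\circ\Phi$ commute with $H_0$ up to degree $k$, and suppose that it differs from $h(H_0)$ in some degree at most $k$. Then
$$
\sigma(\HH\circ\Phi)=H_0+Y+O(j+1),
$$
where $Y\neq0$ is homogeneous of degree $j$, with $3\leq j\leq k$, and $\{Y,H_0\}=0$. The time-$T_0$ map of this Hamiltonian is $\mathrm{id}+T_0X_Y+O(j)$, which is not the identity. This contradiction proves the claim. Criteria of this type are standard (see~\cite{MR} and the references therein). Our task is to solve the resulting equations to all orders.

Let $\langle\,\cdot\,\rangle$ be the average over the flow of $H_0$. Suppose that
$$
\HH\circ\Phi=H_0+W_D+W_{D+1}+\cdots,
$$
where $W_j$ is homogeneous of degree $j$ and $D\geq3$. Let $\chi_j$ be the solution with zero average of $\{H_0,\chi_j\}=\langle W_j\rangle-W_j$. The Lie transformation generated by $\chi_D+\dots+\chi_{2D-2}$ normalizes the Hamiltonian up to degree $2D-2$, and this is the first degree in which nonlinear terms in $W$ appear. We conclude that
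\begin{align}
&\langle W_D\rangle=h_{D/2}\,H_0^{D/2}&&(D\text{ even}),\label{Neven}\\
&\langle W_D\rangle=0,\qquad
\langle W_{2D-2}\rangle+\tfrac12\langle\{W_D,\chi_D\}\rangle=h_{D-1}\,H_0^{D-1}&&(D\text{ odd}).\label{Nodd}
\end{align}

\section{The isochronous perturbations}

In this section $\nu$ is any positive rational number. We write
$$
V=\frac12\rho^2+G(z)+U(z,\rho^2),\qquad G(z)=V(z,0),
$$
so that $U$ is divisible by $\rho^2$. We shall prove the following alternative, which contains the second result of the Introduction.

\medskip
\noindent{\it If (\ref{per}) holds, then either $V$ has the form (\ref{iso}), or both $\alpha\neq0$ and $h_2\neq0$. Conversely, all the orbits of (\ref{iso}) in $\WW$ have a common period.}
\medskip

Suppose first that $U=0$. Then $x$ oscillates with period $2\pi$, so $T(E)\in2\pi\mathbb Z$ is constant. The period of $z$ is continuous in the energy and divides $T$, so it is constant as well. Write $G=\frac12\nu^2X^2$ and $z=X+\psi(X)$ with $\psi=O(X^2)$. The period of the oscillation with amplitude $X_0$ is
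$$
\frac1\nu\int_0^{2\pi}\bigl(1+\psi'(X_0\cos t)\bigr)\,dt .
$$
It is independent of $X_0$ exactly when $\psi$ is even~\cite{Urabe}, which gives (\ref{iso}). Conversely, for (\ref{iso}) any common multiple of $2\pi$ and $2\pi/\nu$ is a period of all the orbits near the origin, and by analyticity of all those in $\WW$.

Suppose now that $U\neq0$. We introduce the variables
\be
z=\sqrt{\frac{2J}{\nu}}\cos\theta,\quad p_z=-\sqrt{2\nu J}\sin\theta,\quad
I=\frac{|p_x|^2+\rho^2}2,\quad \eta\, e^{i\phi}=\frac{\rho^2-|p_x|^2}2-i\,x\cdot p_x ,
\ee
with $\eta\geq0$. Then $H_0=I+\nu J$ and $\rho^2=I+\eta\cos\phi$. The flow of $H_0$ preserves $I$, $J$ and $\eta$, and it gives $\dot\theta=\nu$ and $\dot\phi=2$. Moreover, $I^2-\eta^2$ is the squared angular momentum of $x$. \emph{Since $N\geq3$, the variables $I$ and $\eta$ are independent}, and they fill the region $0\leq\eta\leq I$.

Let $[\,\cdot\,]$ be the average over the flows of both $I$ and $J$, so that $[\langle f\rangle]=[f]$. We have
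\be
[\rho^{2k}]=I^k+\frac12\binom k2I^{k-2}\eta^2+\frac38\binom k4I^{k-4}\eta^4+\cdots .
\label{rho}
\ee
In particular, $[\rho^{2k}]$ and $I^k$ are linearly independent for $k\geq2$. It follows that
\be
\sum_{m=0}^kc_mJ^{k-m}[\rho^{2m}]=c\,H_0^k,\quad k\geq2
\qquad\Longrightarrow\qquad c=c_0=\dots=c_k=0 .
\label{indep}
\ee
Indeed, $J=0$ gives $c=0$, and the terms on the left have different degrees in $J$.

A canonical transformation of $(z,p_z)$ alone takes $\frac12p_z^2+G$ to its normal form $\nu J+\sum_{j\geq2}\gamma_jJ^j$. It takes $\HH$ to $H_0+W$, where
$$
W=\sum_{j\geq2}\gamma_jJ^j+U\bigl(z+O(2),\rho^2\bigr)
$$
is a nonzero series in $z$, $p_z$ and $\rho^2$. The double average of each of its homogeneous parts is a combination of the products $J^j[\rho^{2k}]$. Its part of lowest degree is $W_D=\gamma_{D/2}J^{D/2}+U_D(z,\rho^2)$, where the first term is absent for odd $D$. If $D$ were even, (\ref{Neven}) and (\ref{indep}) would give $W_D=0$. Hence $D$ is odd and $W_D=U_D$.

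Let $z^d\rho^{2m}$ be the monomial of $U_D$ with the lowest power of $z$. Thus $d$ is odd, $m\geq1$ and $D=d+2m$. Its Fourier expansion is
\be
z^d\rho^{2m}=\sum_{n,k}u_{nk}\,e^{i(n\theta+k\phi)},\qquad
u_{nk}=\Bigl(\frac J{2\nu}\Bigr)^{d/2}\sqrt{w_n}\,f_k,\qquad w_n=\binom{d}{(d+n)/2}^{2}.
\ee
Here $n$ is odd with $|n|\leq d$, and the $f_k=f_{-k}$ with $|k|\leq m$ are the Fourier coefficients of $(I+\eta\cos\phi)^m$. Note that $\sum f_k^2=[\rho^{4m}]$. For $I=1$ we have $f_k=O(\eta^{|k|})$ and
\be
f_1=\frac m2\eta+\frac38\binom m3\eta^3+O(\eta^5),\qquad f_2=\frac14\binom m2\eta^2+O(\eta^4).
\label{f}
\ee

The monomials of $U_D$ have different degrees in $(z,p_z)$, so $\langle W_D\rangle=0$ holds for each of them separately. No $u_{nk}$ vanishes identically, and therefore $n\nu+2k\neq0$ for all the indices above. The part of $\chi_D$ that corresponds to $z^d\rho^{2m}$ is
$$
\chi=\sum_{n,k}\frac{u_{nk}\,e^{i(n\theta+k\phi)}}{i(n\nu+2k)} .
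$$
The terms of $\{W_D,\chi_D\}$ have degree at least $2d-2$ in $(z,p_z)$. Those of degree exactly $2d-2$ come only from this monomial, through the bracket $\{\,,\}_z$ in the variables $(z,p_z)$. Since $\{\theta,J\}=1$, we find
\be
\bigl[\{z^d\rho^{2m},\chi\}_z\bigr]=-\sum_{n,k}\frac{n\,\partial_J(u_{nk}^2)}{n\nu+2k}
=\frac{d\,J^{d-1}}{\nu(2\nu)^d}\left(\sum_k\varepsilon_kf_k^2-\binom{2d}d[\rho^{4m}]\right),
\label{bracket}
\ee
where
\be
\varepsilon_k=\varepsilon_{-k}=\frac{2k}\nu\,R_d\Bigl(\frac{2k}\nu\Bigr),\qquad R_d(s)=\sum_n\frac{w_n}{s+n}.
\label{R}
\ee

We now take the double average of the second equation in (\ref{Nodd}) and extract the coefficient of $J^{d-1}$. By (\ref{bracket}), $\sum\varepsilon_kf_k^2$ is a combination of $[\rho^{4m}]$ and $I^{2m}$, and the coefficient of $I^{2m}$ is a nonzero constant times $h_{D-1}$. Since $\varepsilon_0=0$, the sum vanishes at $\eta=0$. Consequently
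\be
\sum_k\varepsilon_kf_k^2=c\,\bigl([\rho^{4m}]-I^{2m}\bigr),
\label{key}
\ee
where $c=0$ if and only if $h_{D-1}=0$. By (\ref{rho}) and (\ref{f}), the terms in $\eta^2$ give
\be
m\,\varepsilon_1=(2m-1)\,c .
\label{eta2}
\ee
We prove in Section 3.1 that $\varepsilon_1\neq0$. Hence $h_{D-1}\neq0$.

If $d\geq3$, the bracket in (\ref{Nodd}) vanishes at $z=p_z=0$. Then $h_{D-1}I^{D-1}$ is a multiple of $[\rho^{2D-2}]$, which is impossible. So $d=1$ and $\varepsilon_k=8k^2/(4k^2-\nu^2)$.

Suppose that $m\geq2$. The terms in $\eta^4$ of (\ref{key}) give
$$
\frac{m^2(m-1)(m-2)}8\,\varepsilon_1+\frac{m^2(m-1)^2}{32}\,\varepsilon_2=\frac{m(m-1)(2m-1)(2m-3)}{16}\,c .
$$
By (\ref{eta2}) this reduces to $(m-1)\varepsilon_2=2\varepsilon_1$, that is, to $(2m-3)\nu^2=8m-24$. The positive rational number $y=(2m-3)\nu$ then satisfies $(4m-9)^2-y^2=9$, so it is an integer. This forces $|4m-9|=5$, which no integer $m\geq2$ satisfies.

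Therefore $d=m=1$ and $D=3$. This means that $\alpha\neq0$ and $h_2\neq0$, as claimed.

\subsection{An arithmetic property}

It remains to prove that \emph{for odd $d$ the function $R_d$ in (\ref{R}) has no positive rational zero}. Let $s>0$ be rational and not a pole of $R_d$.

Suppose first that $s$ is an even integer, and put $w_n=0$ for $|n|>d$. The weights $w_n$ are even in $n$ and non-increasing in $|n|$, and $w_1>w_3$. Hence
$$
R_d(s)=\sum_{j=1,3,5,\dots}\frac{w_{s-j}-w_{s+j}}{j}>0 .
$$
The isotropic problem needs only $s=2/\nu=2$, so the main result does not depend on the rest of this subsection.

In general we have $R_d(s)=2s\sum_{n>0}w_n/(s^2-n^2)$, which does not vanish for $s<1$ or $s>d$. For $d=3$ its only positive zero is $\sqrt{41/5}$. We may thus assume that $d\geq5$, that $1<s<d$ and that $s$ is not an integer. Write $(s-1)/2=u/v$ in lowest terms, with $u\geq1$ and $v\geq3$. The denominators in (\ref{R}) are $s+n=2(u+jv)/v$, where $j=(n+1)/2$ runs over $(d+1)$ consecutive integers. These include $0,1,\dots,k-1$ with $k=(d+3)/2\geq4$.

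We use the following theorem of Laishram and Shorey~\cite{LS}. \emph{If $u\geq1$ and $v\geq3$ are coprime and $k\geq4$, then $u(u+v)\cdots(u+(k-1)v)$ has a prime factor greater than $2k$, unless $(u,v,k)$ is $(1,3,4)$, $(1,13,4)$, $(3,11,4)$ or $(1,3,10)$.} In the four exceptions the greatest prime factors are $7$, $7$, $7$ and $19$. So in every case there is a prime factor $\varpi>2k-3=d$.

This prime does not divide $v$, and hence it divides exactly one of the $(d+1)$ numbers $u+jv$. It divides no $w_n$, because the prime factors of $w_n$ are at most $d$. Thus exactly one term of $R_d(s)$ has $\varpi$ in its reduced denominator, and $R_d(s)\neq0$.

\subsection{Some examples}

For $\nu=1$, the choices $\psi=\frac12\mu X^2$ and $\psi=(\sqrt{1+\mu^2X^2}-1)/\mu$ in (\ref{iso}) give
\be
G(z)=\frac{\bigl(\sqrt{1+2\mu z}-1\bigr)^2}{2\mu^2},\qquad
G(z)=\frac1{8\mu^2}\Bigl(1+\mu z-\frac1{1+\mu z}\Bigr)^2 .
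\label{ex}
\ee
Chalykh and Veselov~\cite{CV} proved that the second potential and the harmonic one are the only rational isochronous potentials, up to shifts and scalings. The main result then shows that \emph{for $N\geq3$ and $\nu=1$, every non-quadratic polynomial potential (\ref{V}) has only a null set of closed orbits in its well}. This applies to the integrable quartic and sextic oscillators of~\cite{BB} with $N\geq3$ and $\delta_1>0$.

The family (\ref{BB2}) always has $\alpha=0$. Its analytic wells centred on the axis are therefore covered even when $\mathcal F$ and $\mathcal G$ alter the frequencies. Such a well is maximally superintegrable exactly when $\mathcal F$ is affine, the axial motion is isochronous and the two frequencies are commensurate.

\medskip
\noindent{\bf Remark}. The hypothesis $N\geq3$ cannot be removed. For $N=2$ and $G$ as in (\ref{ex}), the potential
$$
G\Bigl(\frac{z+x}{\sqrt2}\Bigr)+G\Bigl(\frac{z-x}{\sqrt2}\Bigr)
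$$
has the form (\ref{V}) with $\nu=1$, and it is isochronous. It has $\alpha=2\beta\neq0$, so it is neither (\ref{iso}) nor (\ref{kep}).

\section{The Kepler-type perturbation}

We now take $\nu=1$ and put $r^2=z^2+\rho^2$. Let $V^*$ denote the potential (\ref{kep}). We shall prove the following statement, which together with Sections 2 and 3 gives the main result.

\medskip
\noindent{\it The potential $V^*$ satisfies (\ref{per}). Conversely, if $V$ satisfies (\ref{per}) and $\alpha\neq0$, then $V=V^*$ with $\mu=-\alpha/3$.}
\medskip

In terms of $Z=|z+1/\mu|$ we have
\be
V^*=\frac1{2\mu^2}+\frac1{2\mu^4Z^2}-\frac1{|\mu|^3\sqrt{Z^2+\rho^2}}
=\frac12r^2-\mu\Bigl(\frac32z\rho^2+z^3\Bigr)+O(4),
\ee
so that $\alpha=\beta=-3\mu$ for $V^*$. Following the usual reduction procedure~\cite{RTW}, regard $Z$ as the radius in an auxiliary plane with angular momentum $\mu^{-2}$. The orbits near the origin are then projections of Kepler ellipses in $\mathbb R^{N+1}$, so they are closed. By Section 2, $V^*$ satisfies (\ref{per}).

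For the converse, let $V_3=\frac\alpha2z\rho^2+\frac\beta3z^3$. Let $\chi$ be the cubic solution of $\{H_0,\chi\}=-V_3$, and put $\xi=\{q,\chi\}$. The first normalizing transformation sends $q$ to $q+\xi+O(3)$. Along the flow of $H_0$ we have $\dot\chi=V_3$, which gives $\dot\xi=\{p,\chi\}$ and $\ddot\xi+\xi=-\nabla V_3$. A quadratic function contains only the harmonics $0$ and $\pm2$. Therefore
\be
\xi=\frac13\nabla V_3-\frac43\langle\nabla V_3\rangle .
\label{xi}
\ee

The proof rests on the study of the equation
\be
\langle\nabla\Delta\rangle\cdot\langle\nabla V_3\rangle=\langle P\rangle+c'H_0^{(D+1)/2},
\label{master}
\ee
where $\Delta(z,\rho^2)$ is a homogeneous polynomial of odd degree $D\geq3$, $P(q)$ is a homogeneous polynomial of degree $D+1$ and $c'$ is a constant. We first eliminate $P$. Put $\partial=p\cdot\nabla$. For a homogeneous polynomial $F(q)$ of even degree $n$, averaging $F(q\cos t+p\sin t)$ gives
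\be
\langle F\rangle=\kappa_n\Bigl(F+\frac{\partial^2F}{2(n-1)}+O(|p|^4)\Bigr),\qquad
\kappa_n=\frac1{2\pi}\int_0^{2\pi}\cos^nt\,dt .
\label{aver}
\ee
Consider the linear operator that sends $F_0(q)+\frac12F_2(q,p)+O(|p|^4)$, with $F_2$ quadratic in $p$, to $D\,F_2-\partial^2F_0$. By (\ref{aver}) it annihilates $\langle P\rangle$. It sends $(2H_0)^{(D+1)/2}$ to $(D^2-1)\,r^{D-3}\bigl(r^2|p|^2-(q\cdot p)^2\bigr)$. We apply it to (\ref{master}), expanding the left side by (\ref{aver}) with $n=D-1$ and $n=2$. For some constant $c$ we obtain
\begin{multline}
\frac2{D-2}\,\nabla\partial^2\Delta\cdot\nabla V_3-2\,\nabla\partial\Delta\cdot\nabla\partial V_3
+(D-1)\,\nabla\Delta\cdot\nabla\partial^2V_3\\
=c\,r^{D-3}\bigl(r^2|p|^2-(q\cdot p)^2\bigr).
\label{E}
\end{multline}

Since $N\geq3$, we can choose for $p$ a unit vector orthogonal to both $x$ and the axis. For any function $F(z,\rho^2)$ we then have $\nabla\partial F=(F_\rho/\rho)\,p$ and $\nabla\partial^2F=\nabla(F_\rho/\rho)$. Using Euler's identity, (\ref{E}) becomes
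\be
\alpha\Bigl((D-1)\Delta_z+\frac{\rho\,\Delta_{z\rho}}{D-2}\Bigr)
+\frac{2(\beta-\alpha)}{D-2}\,\frac{z^2\Delta_{z\rho}}\rho=c\,r^{D-1}.
\label{A}
\ee

\emph{The cubic terms.} Equation (\ref{Nodd}) with $D=3$ reads $\langle V_4\rangle+\frac12\langle\xi\cdot\nabla V_3\rangle=h_2H_0^2$. By (\ref{xi}), the polynomial $\Delta=V_3$ satisfies an equation of the form (\ref{master}). Then (\ref{A}) gives
$$
2\alpha^2\rho^2+(4\alpha\beta-2\alpha^2)\,z^2=c\,(z^2+\rho^2).
$$
As $\alpha\neq0$, we get $\beta=\alpha$. Thus $V$ agrees up to degree three with the potential $V^*$ for $\mu=-\alpha/3$.

\emph{The higher terms.} Suppose that $V-V^*=\Delta+\Delta'+O(D+2)$, where $\Delta\neq0$ and $\Delta'$ are homogeneous of degrees $D\geq4$ and $D+1$. Let $\Phi$ take $\frac12|p|^2+V^*$ to its normal form, which is a series $h^*(H_0)$ by Section 2.1. Then
$$
\HH\circ\Phi=h^*(H_0)+\Delta+\bigl(\Delta'+\xi\cdot\nabla\Delta\bigr)+O(D+2).
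$$
If $D$ is even, Section 2.1 shows that $\langle\Delta\rangle$ is a multiple of $H_0^{D/2}$. Then (\ref{indep}) gives $\Delta=0$, a contradiction.

Let $D\geq5$ be odd. Then $\langle\Delta\rangle=0$, and a Lie transformation with a generator of degree $D$ removes $\Delta$. It does not change the terms of degree $D+1$, because $h^*(H_0)$ has no cubic part and $2D-2>D+1$. Hence $\langle\Delta'+\xi\cdot\nabla\Delta\rangle$ is a multiple of $H_0^{(D+1)/2}$. By (\ref{xi}), $\Delta$ satisfies (\ref{master}), and so also (\ref{E}) and (\ref{A}).

We now choose for $p$ in (\ref{E}) the unit vector along the axis. Since $\beta=\alpha$, Euler's identity turns the left side into
$$
\alpha\Bigl(2z\Delta_{zz}+\frac{\rho^2\Delta_{zzz}}{D-2}\Bigr)-2\alpha\bigl((D-1)\Delta_z+z\Delta_{zz}\bigr)+2\alpha(D-1)\Delta_z ,
$$
while the right side is $c\,r^{D-3}\rho^2$. Therefore
\be
\alpha\,\Delta_{zzz}=(D-2)\,c\,r^{D-3},
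\label{Mer}
\ee
with the same constant $c$ as in (\ref{A}).

Write $\Delta=\sum_mc_mz^{D-2m}\rho^{2m}$. The coefficients of $z^{D-3}\rho^2$ in (\ref{A}) and of $z^{D-5}\rho^2$ in (\ref{Mer}) give
$$
2\alpha\bigl((D-1)(D-2)+2\bigr)c_1=(D-1)\,c,\qquad 2\alpha(D-4)\,c_1=c .
$$
Eliminating $c$ leaves $4\alpha Dc_1=0$, so $c_1=c=0$. Now (\ref{A}) says that
$$
\alpha\,(D-2m)\Bigl(D-1+\frac{2m}{D-2}\Bigr)c_m=0\qquad\text{for all } m .
$$
Since $D$ is odd, all the $c_m$ vanish, which is again a contradiction. So $V$ and $V^*$ have the same Taylor series, and $V=V^*$. This completes the proof of the main result.

\subsection{Rosochatius terms}

The families (\ref{BB1}) and (\ref{BB2}) remain integrable when centrifugal terms are added~\cite{BB}. For any potential (\ref{V}) with $N\geq3$, consider
\be
\HH^b=\HH+\sum_{i=1}^{N-1}\frac{b_i}{2x_i^2},\qquad b_i\geq0,
\ee
on the invariant set $\WW^b=\{w\in\WW:\HH^b<E_0\}$, which we assume to be non-empty.

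\medskip
\noindent{\it If $\HH$ satisfies (a)--(d), then all the orbits of $\HH^b$ in $\WW^b$ are closed. Otherwise the closed ones have measure zero. For $\nu=1$, the first case occurs exactly for (\ref{iso}) and (\ref{kep}).}
\medskip

To prove this, note that for $b=0$ the vector $x$ moves in a fixed plane. Its polar angle satisfies $\dot\varphi=\ell/\rho^2$, where $\ell$ is the angular momentum. Whether an orbit with $\ell>0$ is closed depends only on $y=(z,p_z,\rho,p_\rho,\ell)$. Let $\mathcal Y\subset\mathbb R^5$ be the set of values of $y$, taken in the well, that give closed orbits. Condition (c) says that $\mathcal Y$ has positive measure. In particular, (a)--(d) do not depend on the dimension $N\geq3$.

For each $b_i>0$, regard $|x_i|$ as the radius in an auxiliary plane with angular momentum $\sqrt{b_i}$. The orbits of $\HH^b$ in $\WW^b$ become projections of orbits in the well of the same potential $V(z,\rho^2)$ in a higher dimension. If (d) holds, they are all closed.

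Suppose that (d) fails, so that $\mathcal Y$ is a null set. The lifted orbit has
$$
\ell^2=\rho^2\Bigl(|p_x|^2+\sum_i\frac{b_i}{x_i^2}\Bigr)-(x\cdot p_x)^2 .
$$
Discard the null set where $x$ and $p_x$ are linearly dependent. On the rest of $\WW^b$ the map $w\mapsto y$ is a submersion, and some ratio $x_i^2/\rho^2$ is non-constant along the orbit. Since the lift of $x$ moves in a plane, this ratio has the form $c+c'\cos(2\varphi-\varphi_0)$ with $c'\neq0$. If the orbit of $\HH^b$ is closed, this ratio and its derivative return to their initial values after one period, so $\varphi$ advances by a multiple of $\pi$. The lifted orbit then closes after two periods, and $y\in\mathcal Y$. The preimage of a null set under a submersion is null, and the statement follows.

\medskip

In conclusion, for $N\geq3$ the potentials (\ref{iso}) and (\ref{kep}) are the only analytic $h_6$-invariant perturbations of the isotropic oscillator that keep its maximal superintegrability. For anisotropic wells we have settled the isochronous case and the case $\alpha=0$, but not the case $\nu\neq1$ with $\alpha\neq0$. By Section 3, any example there would have a rational $\nu\neq2$ and a period that depends on the energy. We do not know whether one exists. It would also be interesting to find all the potentials (\ref{class}) that admit just one of the two integrals missing in~\cite{BB}.

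\end{document}
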